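\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}

\title[Degrees of smooth surfaces in $\PP^4$]{Degrees of smooth surfaces in $\PP^4$ which are not $k$-normal or lie on a non-normal hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a smooth complex surface of degree $d$ in $\PP^4$. We study how large $d$ can be when $S$ is not $k$-normal, or when $S$ lies on a non-normal hypersurface of degree $s$. For every even $s\ge 6$ we construct a smooth regular surface of degree $s(s^2-4s+8)/4$ on an integral hypersurface of degree $s$ which is singular along a plane. As a corollary, for every $k\ge 6$ there is a smooth surface of degree greater than $k^2(k-1)/4$ which is not $k$-normal. So neither problem admits a quadratic bound. Our surfaces are hypersurface sections of the normalization of the hypersurface. We prove that $d<s^3$ for all smooth surfaces of this kind, so the exponent $3$ is exact for them.
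\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Every smooth projective surface can be embedded in $\PP^5$, but the surfaces which can be embedded in $\PP^4$ are very special. A basic problem is to find out which geometric conditions bound their degree. The model result is due to Ellingsrud and Peskine (\cite{E-P}), who bounded the degree of those which are not of general type. We consider two other conditions. We work over $\mathbb{C}$, and all surfaces are connected.

Recall that $S\subset\PP^4$ is \emph{$k$-normal} if
\[H^0(\PP^4,\OO_{\PP^4}(k))\longrightarrow H^0(S,\OO_S(k))\]
is surjective. For $k=1$, Severi (\cite{Sev}) showed that the projected Veronese surface $V$ is the only exception. This was extended to higher dimensions by Zak (\cite{Zak}), and Alzati and Ottaviani (\cite{A-O}) proved $k$-normality in codimension two when the dimension is large compared with $k$.

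For surfaces and $k\ge2$, the degree of the exceptions grows with $k$. If $\varphi:\PP^4\to\PP^4$ is given by general forms of degree $k$, then $\varphi^{-1}(V)$ is a smooth surface with
\[d=4k^2\]
which is not $k$-normal. We have not found examples with faster than quadratic growth in the literature. One may therefore ask whether Severi's theorem has the following extension: is there a constant $c>0$ such that every smooth surface of degree $d$ in $\PP^4$ is $k$-normal for $k\le c\sqrt d$?

For surfaces on a hypersurface $\Sigma$ of degree $s$, the complete intersections have arbitrarily large degree. They are singular, however, when $\Sigma$ is not normal. Ellia and Folegatti (\cite{E-Fo}) proved that the degree of a smooth regular surface on $\Sigma$ is bounded in terms of $s$ if $s\ge4$ and $\Sigma$ has a plane of multiplicity $s-2$. They also studied quartics with two-dimensional singular locus (for isolated singularities see \cite{E-Fr}). This leads to the question of how fast a bound for non-normal hypersurfaces has to grow with $s$.

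In this paper we answer the first question negatively, and show that in both problems the growth is at least cubic, even for regular surfaces.

\vspace{.5cm}
\textbf{Main Theorem:} (see Theorem \ref{main})
\begin{enumerate}
\item For every $e\ge2$ there is a smooth regular surface $S_e\subset\PP^4$ of degree $2(e^2+1)(e+1)$ which is not $k$-normal for any $k$ with $2e\le k\le e^2$. It lies on an integral hypersurface of degree $2e+2$ singular along a plane, and on no hypersurface of smaller degree.
\item Let $\Sigma\subset\PP^4$ be an integral non-normal hypersurface of degree $s$. Suppose that an effective Cartier divisor on its normalization is numerically proportional to the hyperplane class and maps isomorphically onto a smooth surface $S$. Then $\deg S<s^3$. The surfaces $S_e$ arise in this way.
\end{enumerate}

\vspace{.5cm}
In particular, $k$-normality can already fail for $k$ close to $(4d)^{1/3}$.

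\begin{remark}
The upper bound is proved only under the hypothesis of (2). We do not determine the exact order of growth for arbitrary smooth surfaces on non-normal hypersurfaces. Nor do we decide whether, for every fixed $k$, the surfaces which are not $k$-normal have bounded degree.
\end{remark}

\begin{remark}
The closest earlier examples we know are the elliptic conic bundles of degree $8$ of Abo, Decker and Sasakura (\cite{A-D-S}). Ranestad (\cite{Ran}) obtained them as divisors on a $\PP^2$-bundle which maps onto a singular quartic. We likewise embed a divisor of a threefold whose map to $\PP^4$ is not an embedding. In our case two sheets of the image have contact of high order along a plane, and the divisor is cut out by a section which separates them. The proof of (2) refines the computation of $c_2$ of the normal bundle in \cite{E-P}.
\end{remark}

In Section 2, we construct a smooth threefold in a double cover of the blow-up of $\PP^4$ along a plane. In Section 3, we produce the section which separates the two sheets and prove the main theorem. In Section 4, we compute the numerical invariants of the surfaces.

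\section{\textbf{Double covers of the blow-up of a plane}}

We will use Bertini's theorem for base point free linear systems, together with the following two standard facts. We refer to \cite{Laz} for vanishing theorems and cyclic covers.

\begin{theorem}\label{KV}(Kawamata--Viehweg, see \cite{Laz}, Section 4.3)
If $M$ is a nef and big divisor on a smooth projective variety $X$, then $H^i(X,\OO_X(-M))=0$ for $i<\dim X$.
\end{theorem}

\begin{lemma}\label{emb}
Let $g:X\to X'$ be a morphism of projective schemes. If the scheme-theoretic fibre of $g$ over every closed point has length at most one, then $g$ is a closed embedding.
\end{lemma}
\begin{proof}
The morphism $g$ is finite, and $\OO_{X'}\to g_*\OO_X$ is surjective by Nakayama's lemma.
\end{proof}

Let $x_0,\dots,x_4$ be coordinates on $\PP^4$ and let $\Pi=\{x_0=x_1=0\}$. The blow-up along $\Pi$ is
\[P=\{x_0y_1=x_1y_0\}\subset\PP^4\times\PP^1 .\]
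Write $H$ and $L$ for the hyperplane classes of the two factors, and also for their pullbacks to any variety over $P$. The exceptional divisor is defined by a section $\tau$ of $H-L$, and
\[x_0=\tau y_0,\qquad x_1=\tau y_1 .\]
For $a,b\ge1$ the class $aH+bL$ is very ample. Its sections are the quotients $F/\tau^b$, where $F\in(x_0,x_1)^b$ is a form of degree $a+b$.

Fix an integer $e\ge2$ and put
\[s=2e+2,\qquad \delta=e^2+1 .\]
Let $\Phi=\sum_{i=0}^{2e}g_ix_0^ix_1^{2e-i}$, where the $g_i$ are general quadratic forms on $\PP^4$. Then $\Phi/\tau^{2e}$ defines a smooth member of $|2H+2eL|$. Let $W\to P$ be the double cover branched along it. So $W$ is a smooth connected fourfold which carries a section $v$ of $H+eL$ with
\begin{equation}\label{v}
v^2=\sum_{i=0}^{2e}g_iy_0^iy_1^{2e-i}.
\end{equation}
Let $a_0,a_1$ be general forms of degree $e$ on $\PP^4$. We define $T\subset W$ by the equation
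\begin{equation}\label{T}
a_0y_0+a_1y_1=\tau^{e-1}v ,
\end{equation}
both sides of which are sections of $eH+L$. Let $\nu:T\to\PP^4$ be the natural map, let $B$ be the finite set $\Pi\cap\{a_0=a_1=0\}$, and put
\[f=(a_0x_0+a_1x_1)^2-\Phi,\qquad \Sigma=\{f=0\}.\]

\begin{proposition}\label{three}
$T$ is a smooth connected threefold with $H^1(T,\OO_T)=0$. The hypersurface $\Sigma$ is integral of degree $s$ and singular along $\Pi$. The map $\nu$ induces an isomorphism $T\setminus\nu^{-1}(\Pi)\cong\Sigma\setminus\Pi$.
\end{proposition}
\begin{proof}
The sections of $eH+L$ coming from $P$, together with $\tau^{e-1}v$, span a base point free linear system of ample divisors on $W$. Since $T$ is a general member, it is smooth and connected. By Theorem \ref{KV},
\[H^1(W,\OO_W)=H^1(P,\OO_P)\oplus H^1(P,\OO_P(-H-eL))=0\]
and $H^2(W,\OO_W(-T))=0$. So $H^1(T,\OO_T)=0$.

Where $\tau\ne0$, equation (\ref{T}) determines $v$, and (\ref{v}) becomes $f=0$. This gives the isomorphism of schemes. Hence the hypersurface $\Sigma$ is integral. It is singular along $\Pi$ because $f\in(x_0,x_1)^2$.
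\end{proof}

\section{\textbf{A cubic bound on the degree}}

Let $U_i=\{y_i\neq0\}\subset T$, so that $T=U_0\cup U_1$. Consider the sections
\[\rho_1=\frac{a_0}{y_1}\ \text{ on }U_1,\qquad \rho_0=-\frac{a_1}{y_0}\ \text{ on }U_0\]
of $eH-L$. By (\ref{T}), we have
\begin{equation}\label{rho}
\rho_1-\rho_0=\frac{\tau^{e-1}v}{y_0y_1}.
\end{equation}
So $v\rho_0^e$ and $v\rho_1^e$ are local sections of $\delta H$ which agree modulo $\tau$. The construction rests on the fact that they can be corrected to a global section. We prove this first, and then two further lemmas.

\begin{lemma}\label{w}
There is $w\in H^0(T,\OO_T(\delta H))$ such that $w\equiv v\rho_i^e \pmod\tau$ on $U_i$ for $i=0,1$.
\end{lemma}
\begin{proof}
For $1\le j\le e$, call \emph{monomial of level $j$} a section of $\delta H$ over $U_0\cap U_1$ of the form
\begin{equation}\label{mon}
g\,\rho_1^{\,e-j}\,\tau^{(e-1)j}\,v^{\varepsilon}\,y_0^{\alpha}y_1^{\beta},
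\end{equation}
where $g$ is a form in $x_0,\dots,x_4$, $\varepsilon\in\{0,1\}$ and $\alpha,\beta\in\mathbb{Z}$. Let $M_j$ be the span of the monomials of level at least $j$, and let $M_{e+1}=0$. Expand the powers of $\rho_0$ by (\ref{rho}) and reduce the powers of $v$ by (\ref{v}). This shows that
\[v\rho_1^e-v\rho_0^e\in M_1,\]
and that replacing $\rho_1$ by $\rho_0$ changes (\ref{mon}) by an element of $M_{j+1}$.

The coefficient of $L$ in the class of (\ref{mon}) is zero, i.e.
\[-(e-j)-(e-1)j+\varepsilon e+\alpha+\beta=0 .\]
So
\[\alpha+\beta=(1-\varepsilon)e+(e-2)j\ge0 .\]
Let $A_i$ be the space of sections of $\delta H$ over $U_i$ which are divisible by $\tau$. If $\alpha\ge0$, then (\ref{mon}) lies in $A_1$. If $\alpha<0$, then $\beta>0$, and (\ref{mon}) lies in $A_0$ once $\rho_1$ is replaced by $\rho_0$. Hence
\[M_j\subset A_0+A_1+M_{j+1},\]
and by descending induction $M_1\subset A_0+A_1$. Write $v\rho_1^e-v\rho_0^e=\xi_0-\xi_1$ with $\xi_i\in A_i$. Then the sections $v\rho_i^e+\xi_i$ glue to the required $w$.
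\end{proof}

\begin{lemma}\label{fibre}
Let $z\in\Pi$ and let $T_z$ be the scheme-theoretic fibre of $\nu$ over $z$.
\begin{enumerate}
\item If $z\in B$, then $w$ vanishes on $T_z$.
\item If $z\notin B$, then $T_z$ has length two. After trivializing $H$ at $z$, the functions $1,w$ form a basis of $H^0(T_z,\OO_{T_z})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibre of $P$ over $z$ is the reduced line $\{z\}\times\PP^1$, and $\tau$ vanishes on it. So $w=v\rho_i^e$ on $T_z\cap U_i$. If $z\in B$, then $\rho_i=0$ there, which proves (1).

Let $z\notin B$. Since $e\ge2$, equation (\ref{T}) restricts to $a_0(z)y_0+a_1(z)y_1=0$. This is the reduced point $(y_0:y_1)=(-a_1(z):a_0(z))$, and $T_z$ is the fibre of $W\to P$ over it. Its ring of functions has basis $1,v$. Whichever $\rho_i$ is defined at this point is nonzero there. So $w$ is a nonzero constant multiple of $v$ on $T_z$.
\end{proof}

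The last lemma concerns an arbitrary hypersurface. Its first assertion is classical (see \cite{Pie}).

\begin{lemma}\label{cond}
Let $\mu:\overline\Sigma\to\Sigma$ be the normalization of an integral hypersurface $\Sigma\subset\PP^4$, and let $p$ be a smooth point of $\overline\Sigma$. In $\OO_{\overline\Sigma,p}$, let $J$ be the ideal generated by the partial derivatives of a local equation $f$ of $\Sigma$, let $\mathfrak c$ be the conductor, and let $\mathfrak r$ be the ideal of $3\times3$ minors of $d\mu$. Then
\begin{enumerate}
\item $J=\mathfrak c\,\mathfrak r$;
\item if $d\mu$ has rank at least two at $p$, then $\mathfrak c\subset\mathfrak r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_4$ be affine coordinates centred at $\mu(p)$, and let $t_1,t_2,t_3$ be local parameters at $p$. The Poincar\'e residue is a generator $\omega$ of $\omega_\Sigma$ with
\[\frac{\partial f}{\partial z_i}\,\omega=\pm\, dz_1\wedge\cdots\wedge\widehat{dz_i}\wedge\cdots\wedge dz_4 .\]
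By duality $\omega_{\overline\Sigma}=\mathfrak c\cdot\mu^*\omega_\Sigma$. So $dt_1\wedge dt_2\wedge dt_3=c\,\mu^*\omega$ for a generator $c$ of $\mathfrak c$, and (1) follows.

For (2), we may assume that $t_1=z_1$, $t_2=z_2$, and that $t_3$ lies in the semilocal ring $(\mu_*\OO_{\overline\Sigma})_{\mu(p)}$. Put $\partial=\partial/\partial t_3$. Then $\mathfrak r=(\partial z_3,\partial z_4)$, so $\partial g\in\mathfrak r$ for every $g\in\OO_{\Sigma,\mu(p)}$. If $c$ lies in the conductor of the semilocal ring, then $c$ and $ct_3$ both belong to $\OO_{\Sigma,\mu(p)}$. Hence
\[c=\partial(ct_3)-t_3\,\partial c\in\mathfrak r .\]
Such elements generate $\mathfrak c$.
\end{proof}

\begin{theorem}\label{main}
\
\begin{enumerate}
\item For every $e\ge2$ there is a smooth regular surface $S_e\subset\PP^4$ of degree $2(e^2+1)(e+1)$ which is not $k$-normal for any $k$ with $2e\le k\le e^2$. It lies on an integral hypersurface of degree $2e+2$ singular along a plane, and on no hypersurface of smaller degree.
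\item Let $\Sigma\subset\PP^4$ be an integral non-normal hypersurface of degree $s$. Suppose that an effective Cartier divisor on its normalization is numerically proportional to the hyperplane class and maps isomorphically onto a smooth surface $S$. Then $\deg S<s^3$. The surfaces $S_e$ arise in this way.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $G$ be a general form of degree $\delta$ on $\PP^4$ and put
\[S'=\{w=G\}\subset T .\]
This is a general member of a base point free subsystem of $|\delta H|$, so it is smooth. The class $H$ is nef and big on $T$. By Theorem \ref{KV} and Proposition \ref{three}, $S'$ is connected and $H^1(S',\OO_{S'})=0$.

Consider the fibre of $\nu|_{S'}$ over a point $z\in\PP^4$.
\begin{itemize}
\item If $z\notin\Pi$, it has length at most one by Proposition \ref{three}.
\item If $z\in B$, it is empty, by Lemma \ref{fibre}(1) and because $G(z)\ne0$.
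\item If $z\in\Pi\setminus B$, then $w-G$ is a nonzero function on the length two scheme $T_z$, by Lemma \ref{fibre}(2). So the fibre has length at most one.
\end{itemize}
By Lemma \ref{emb}, $\nu$ maps $S'$ isomorphically onto a smooth surface $S_e\subset\Sigma$. Its degree is $\delta H^3=\delta s$.

We claim that
\begin{equation}\label{ideal}
\text{every form of degree at most $\delta$ vanishing on $S_e$ is a multiple of $f$.}
\end{equation}
Otherwise, after multiplying by linear forms, we get a form $G_1$ of degree $\delta$ which vanishes on $S'$ but not on $T$. Its divisor on $T$ contains $S'$ and is linearly equivalent to $S'$, so it equals $S'$. Then $w$ is a linear combination of $G$ and $G_1$, which contradicts Lemma \ref{fibre}(2). This proves (\ref{ideal}). Since $s-1\le\delta$, the surface $S_e$ lies on no hypersurface of degree less than $s$.

Next write $f=x_0F_1-x_1F_0$, where $F_0,F_1\in(x_0,x_1)$ have degree $s-1$. On $T$, the quotients $F_i/\tau$ are regular sections of $(s-2)H+L$, and $y_0F_1/\tau=y_1F_0/\tau$. So the sections $F_i/(\tau y_i)$ on $U_i$ glue to a section
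\begin{equation}\label{u}
u\in H^0(T,\OO_T((s-2)H)),\qquad x_0u=F_0,\quad x_1u=F_1 .
\end{equation}
Let $s-2\le k\le\delta-1$ and put $g=x_2^{k-s+2}$. Suppose that $gu$ agrees on $S_e$ with a form $G_2$ of degree $k$. Then $x_1G_2-gF_1$ has degree $k+1\le\delta$ and vanishes on $S_e$. By (\ref{ideal}) it equals $hf$ for some polynomial $h$. So
\[(g+hx_0)F_1\equiv0\pmod{x_1}.\]
As $f$ is irreducible, $x_1$ does not divide $F_1$. Hence $g\in(x_0,x_1)$, which is false. Therefore $S_e$ is not $k$-normal for $2e\le k\le e^2$.

(2) First, $\nu$ factors through a birational morphism from $T$ to the normalization of $\Sigma$. By Lemma \ref{fibre} and Zariski's main theorem, this is an isomorphism outside $\nu^{-1}(B)$. The section $w-G$ descends to the normalization, and $S'$ misses $\nu^{-1}(B)$. So $S_e$ satisfies the hypothesis.

Now let $\Sigma=\{f=0\}$ and $S$ be arbitrary as in (2), and let $d=\deg S$. If $S\subset\operatorname{Sing}\Sigma$, then $d\le s(s-1)$ by B\'ezout's theorem. So we may assume $S\not\subset\operatorname{Sing}\Sigma$. Identify $S$ with the given divisor on the normalization $\mu:\overline\Sigma\to\Sigma$. Then $S\equiv tH$ with $t=d/s$. Since $S$ is a smooth Cartier divisor, $\overline\Sigma$ is smooth along $S$. Moreover $d\mu$ has rank at least two there, because $\mu|_S$ is an embedding.

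Let $\Delta=\sum m_i\Delta_i$ be the conductor divisor on $\overline\Sigma$, so that $K_{\overline\Sigma}=(s-5)H-\Delta$. A non-normal hypersurface is singular in codimension one, so
\[b:=H^2\cdot\Delta>0 .\]
The restriction $D=\Delta|_S$ is an effective divisor with $H\cdot D=tb$. For the normal bundle $N$ of $S$ in $\PP^4$, adjunction and the self-intersection formula give
\[c_1(N)\equiv(s+t)H-D,\qquad c_2(N)=d^2 .\]

Write $\mathfrak r\,\OO_S=\II_Z(-R)$, where $R$ is an effective divisor and $Z$ is a finite scheme. By Lemma \ref{cond}(2), $D-R$ is effective and contains $Z$ as a subscheme. By Lemma \ref{cond}(1), the map $df:N\to\OO_S(s)$ has image $\II_Z(A)$, where
\[A=sH-D-R .\]
Its kernel is a line bundle numerically equivalent to $tH+R$. So
\[d^2=(tH+R)\cdot A+\operatorname{length}Z .\]
Since $N$ is globally generated, so is $\II_Z(A)$. Hence $A$ is nef, and a general section of $\II_Z(A)$ vanishes on no component of $D-R$. It follows that $\operatorname{length}Z\le A\cdot(D-R)$. So
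\[d^2\le tH\cdot A+A\cdot D\le t(sd-tb)+A\cdot D,\]
i.e.
\begin{equation}\label{low}
t^2b\le A\cdot D .
\end{equation}

On the other hand, the cone over the surface $\mu(\Delta_i)$ with a general vertex is a hypersurface of degree at most $H^2\cdot\Delta_i$ which does not contain $S$. Taking these cones with multiplicities $m_i$, we see that $bH-D$ is linearly equivalent to an effective divisor on $S$. So
\begin{equation}\label{up}
A\cdot D\le b\,A\cdot H<bsd=bs^2t .
\end{equation}
From (\ref{low}) and (\ref{up}) we get $t<s^2$, i.e. $d<s^3$.
\end{proof}

The theorem answers the question on $k$-normality raised in the introduction.

\begin{corollary}
For every $k\ge6$ there is a smooth regular surface in $\PP^4$ of degree greater than $k^2(k-1)/4$ which is not $k$-normal. In particular, there is no $c>0$ such that every smooth surface of degree $d$ in $\PP^4$ is $k$-normal for all $k\le c\sqrt d$.
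\end{corollary}
\begin{proof}
Take $e=\lfloor k/2\rfloor\ge3$. Then $2e\le k\le2e+1\le e^2$, and
\[\deg S_e\ge\frac{(k+1)\left((k-1)^2+4\right)}{4}>\frac{k^2(k-1)}4 .\qedhere\]
\end{proof}

\section{\textbf{Numerical invariants of the surfaces}}

We keep the notation of Section 2. Let $\pi$ be the sectional genus of $S_e$ and let $K$ be its canonical class.

\textbf{For general $e$:}

Starting from $K_P=-4H-L$, we obtain
\begin{eqnarray*}
K_W&=&-3H+(e-1)L,\\
K_T&=&(e-3)H+eL,\\
K&=&(e^2+e-2)H+eL .
\end{eqnarray*}
So $K$ is ample. On $P$ we have $H^4=H^3L=1$ and $L^2=0$. Hence on $S_e$,
\[H^2=2\delta(e+1),\qquad H\cdot L=2\delta e,\qquad L^2=0 .\]
It follows that
\begin{eqnarray*}
H\cdot K&=&2\delta(e^3+3e^2-e-2),\\
\pi&=&1+\delta(e^3+3e^2-1),\\
K^2&=&2\delta(e^2+e-2)(e^3+4e^2-e-2).
\end{eqnarray*}

The Euler characteristic can be computed without using the embedding in $\PP^4$. Since $P=\PP(\OO_{\PP^1}^{3}\oplus\OO_{\PP^1}(1))$, we have
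\[\chi(a,b):=\chi(P,\OO_P(aH+bL))=(b+1)\binom{a+3}{3}+\binom{a+3}{4}.\]
So
\[\chi(\OO_T(aH))=\chi(a,0)+\chi(a-1,-e)-\chi(a-e,-1)-\chi(a-e-1,-e-1),\]
and $\chi(\OO_{S_e})=\chi(\OO_T)-\chi(\OO_T(-\delta H))$. The double point formula
\begin{equation}\label{dp}
d^2-10d-5H\cdot K-2K^2+12\chi(\OO_{S_e})=0
\end{equation}
then gives an independent check of the construction.

\textbf{For $e=2$:}

We have $\chi(\OO_T)=1$ and $\chi(\OO_T(-5H))=-149$. So
\[d=30,\quad \pi=96,\quad H\cdot K=160,\quad K^2=800,\quad\chi(\OO_{S_2})=150,\]
and (\ref{dp}) reads $900-300-800-1600+1800=0$. The surface lies on a sextic and is not $4$-normal.

\textbf{For $e=3$:}

We have $\chi(\OO_T)=-3$ and $\chi(\OO_T(-10H))=-1878$. So
\[d=80,\quad \pi=531,\quad H\cdot K=980,\quad K^2=11600,\quad\chi(\OO_{S_3})=1875,\]
and (\ref{dp}) reads $6400-800-4900-23200+22500=0$. The surface lies on an octic and is not $k$-normal for $6\le k\le9$.

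\begin{remark}
By Roth's theorem (\cite{Rot}), if the general hyperplane section of a surface of degree $d>\sigma^2$ in $\PP^4$ lies on a surface of degree $\sigma$, then the surface lies on a hypersurface of degree $\sigma$. No quadratic bound of this kind holds for the members of a special pencil, even for smooth surfaces. Indeed, by (\ref{u}) every hyperplane through $\Pi$ cuts $S_e$ in a curve lying on a surface of degree $\sigma=2e+1$. But $S_e$ lies on no hypersurface of that degree, and
\[\deg S_e\sim\frac{\sigma^3}{4}\quad\text{as }e\to\infty .\]
\end{remark}

\end{document}
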